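\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{Borel and Distributed Versions of Haxell's Theorem\\ and the Topological Hall Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Borel graph of maximum degree $\Delta$ whose vertices are partitioned into finite parts of size at least $2\Delta+1$ has a Baire measurable independent transversal, and a Borel one under subexponential growth. For finite graphs with $n$ parts, a deterministic \LOCAL{} algorithm finds such a transversal in $\widetilde O(\Delta\log^3 n)$ rounds, and in $O(\log^\ast n)$ rounds under subexponential growth. Each of these statements fails for parts of size $2\Delta$, the bound in Haxell's theorem. We derive them from a local form of the topological Hall theorem, which also applies to hypergraph matchings and strong colorings.
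\end{abstract}

\maketitle

\section{Introduction}

This paper examines independent transversals from the viewpoints of descriptive set theory and distributed computing. For background on Borel graphs, see Kechris, Solecki, and Todorcevic \cite{KST}. All our graphs are locally finite, and $\Delta$ always denotes a positive integer.

\begin{defn}[Independent transversals]
A \emphd{partitioned graph} $(G,\cP)$ is a graph $G$ with a partition $\cP$ of $V(G)$ into nonempty finite sets, called \emphd{parts}. For $I\subseteq\cP$, let $V_I$ be the union of the parts in $I$. An \emphd{independent transversal of $I$} is an independent set $T\subseteq V_I$ with exactly one vertex in each part of $I$. We call such a $T$ a \emphd{partial independent transversal} and write $\dom(T)=I$. When $I=\cP$, we call $T$ an \emphd{independent transversal}.
\end{defn}

Many coloring and packing problems ask for an independent transversal. The basic existence result is the following.

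\begin{theo}[Haxell \cite{Hax95,Hax01}]\label{theo:Haxell}
If $G$ has maximum degree at most $\Delta$ and every part has at least $2\Delta$ vertices, then $(G,\cP)$ has an independent transversal.
\end{theo}

Szab\'o and Tardos \cite{ST} showed that $2\Delta-1$ vertices per part are not enough. We want to know how large the parts must be if the transversal is to be definable, or to be found by local communication.

\begin{defn}[Growth and definability]
The \emphd{quotient graph} $D$ of $(G,\cP)$ has vertex set $\cP$, and two distinct parts are adjacent in $D$ if an edge of $G$ joins them. Distances between parts are measured in $D$, and $B_R(P)$ is the set of parts at distance at most $R$ from $P$. The \emphd{growth} of $(G,\cP)$ is \emphd{bounded by $f\colon\N\to\N$} if $|B_R(P)|\le f(R)$ for all $P$ and $R$. It is \emphd{subexponential} if this holds for some $f$ with $\log f(R)=o(R)$.

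We say that $(G,\cP)$ is \emphd{Borel} if $G$ is a Borel graph on a standard Borel space and lying in the same part is a Borel relation. Then $\cP$ is a standard Borel space and $D$ is a Borel graph. Such a $(G,\cP)$ has a \emphd{Baire measurable independent transversal} if, for every compatible Polish topology on $\cP$, some comeager Borel union of components of $D$ has a Borel independent transversal.
\end{defn}

Without a restriction on growth, no lower bound on the size of the parts guarantees a Borel transversal, even for $\Delta=1$. Indeed, Marks \cite{Marks} constructed, for each $b\ge2$, two Borel equivalence relations $E_0$, $E_1$ on a space $X$, with all classes of size $b$, that have no disjoint Borel complete sections. Take the classes of $E_i$ as parts of $X\times\{i\}$, and join $(x,0)$ to $(x,1)$ for each $x$.

The local methods previously available for this problem rest on the Lov\'asz Local Lemma. It has a distributed proof \cite{MT}, a Borel version under subexponential growth \cite{CGMPT}, and Baire measurable versions under stronger numerical hypotheses \cite{Ber23,BW}. It does not reach Haxell's bound, however. Alon's application of the lemma \cite{Alon} needs parts of size $2e\Delta$, and the best refinement we know of, due to Harris \cite{Harris}, needs $4\Delta-1$. Graf and Haxell \cite{GH} handle size $2\Delta+1$ in polynomial time for fixed $\Delta$, but their algorithm is sequential. To our knowledge, the correct threshold was open in the Borel, Baire measurable, and distributed settings alike, although we have not seen the question formally posed. We show that it is $2\Delta+1$ in all three.

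\begin{tcolorbox}
\begin{theo}[Definable Haxell's theorem]\label{theo:definable}
Let $(G,\cP)$ be a Borel partitioned graph of maximum degree at most $\Delta$ whose parts have at least $2\Delta+1$ vertices. Then $(G,\cP)$ has a Baire measurable independent transversal. If its growth is subexponential, it has a Borel one.

For every $\Delta$, both conclusions can fail for parts of size $2\Delta$, even when $D$ is $2$-regular.
\end{theo}
\end{tcolorbox}

For the distributed statement we use Linial's deterministic \LOCAL{} model \cite{Linial} on the network $D$. Each of the $n$ parts is a processor with a distinct identifier in $\{1,\dots,n\}$. Initially it knows $n$, the parameters of the problem, its own vertices, and the edges incident to them. In one round it may exchange arbitrary messages with its neighbors, and local computation is free. At the end it must output one of its vertices. Below, $\log^\ast$ is the iterated logarithm, and $\widetilde O$ hides factors polynomial in $\log\log n$.

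\begin{tcolorbox}
\begin{theo}[Distributed Haxell's theorem]\label{theo:distributed}
Consider partitioned graphs with $n$ parts, maximum degree at most $\Delta$, and at least $2\Delta+1$ vertices in each part. A deterministic \LOCAL{} algorithm finds an independent transversal in $\widetilde O(\Delta\log^3 n)$ rounds. If the growth is bounded by a fixed subexponential function $f$, then $O_{f,\Delta}(\log^\ast n)$ rounds suffice.

For every $\Delta$, parts of size $2\Delta$ require $\Omega(n)$ rounds, even when $D$ is a cycle.
\end{theo}
\end{tcolorbox}

The positive statements are instances of a more general theorem. For a finite graph $H$, let $\Ind(H)$ be the simplicial complex of its independent sets. Let $\eta(H)$ be the largest $k\in\N\cup\{\infty\}$ such that the reduced homology $\widetilde H_j(\Ind(H);\F_2)$ vanishes for all $-1\le j\le k-2$. Thus $\eta(H)=0$ if $H$ has no vertices. If $H$ has an isolated vertex, then $\Ind(H)$ is a cone and $\eta(H)=\infty$. The \emphd{topological Hall theorem} of Aharoni and Haxell \cite{AH}, in the homological form due to Meshulam \cite{Mes01}, says that an independent transversal exists if $\eta(G[V_I])\ge|I|$ for all finite $I\subseteq\cP$. We strengthen this hypothesis as follows.

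\begin{defn}[Hall's condition with slack]\label{defn:Hall}
Let $0<\eps\le1$. A partitioned graph $(G,\cP)$ is \emphd{$\eps$-Hall} if
\[
\eta(G[W])\,\ge\,(1+\eps)|I|
\]
for every finite $I\subseteq\cP$ and every finite set $W$ with $V_I\subseteq W\subseteq V(G)$.
\end{defn}

\begin{tcolorbox}
\begin{theo}[Definable and distributed topological Hall theorem]\label{theo:general}
Let $(G,\cP)$ be an $\eps$-Hall partitioned graph.
\begin{enumerate}
\item\label{item:Borel} If it is Borel and has subexponential growth, then it has a Borel independent transversal.
\item\label{item:logstar} If it has $n$ parts and growth bounded by a subexponential function $f$, then a deterministic \LOCAL{} algorithm finds an independent transversal in $O_{f,\eps}(\log^\ast n)$ rounds.
\item\label{item:polylog} If it has $n$ parts, then a deterministic \LOCAL{} algorithm finds an independent transversal in $\widetilde O(\eps^{-1}\log^3 n)$ rounds.
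\item\label{item:Baire} If it is Borel, then it has a Baire measurable independent transversal.
\end{enumerate}
\end{theo}
\end{tcolorbox}

One consequence concerns Hall's theorem for hypergraphs \cite{AH}, whose known proofs are topological. Let $(H_i)_{i\in X}$ be a family of finite hypergraphs, with every point belonging to only finitely many of them. Form a partitioned graph with parts $\{i\}\times E(H_i)$ by joining distinct vertices $(i,e)$ and $(i',e')$ when $e\cap e'\ne\varnothing$. Its independent transversals are the choices of pairwise disjoint edges, one from each $H_i$.

\begin{corl}[Hypergraph matchings]\label{corl:hypergraph}
Suppose that all edges have between $1$ and $r$ points and that, for every finite $I\subseteq X$, the hypergraph $\bigcup_{i\in I}H_i$ has a matching of size at least $(1+\eps)r|I|$. Then the associated partitioned graph is $\eps$-Hall, so Theorem~\ref{theo:general} applies to it.
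\end{corl}

For $r=1$ this is Hall's condition with expansion. In that case, Baire measurable matchings are due to Marks and Unger \cite{MU}. For related distributed and measurable results, see Brandt, Maus, Narayanan, Schager, and Uitto \cite{BMNSU} and Bernshteyn, Bowen, and Weilacher \cite{BBW}.

When all parts have size $b$, a \emphd{strong coloring} is a proper $b$-coloring of $G$ that uses each color once in each part. Haxell \cite{Hax04} proved that one exists if $b\ge3\Delta-1$. Our method gives a local version with two more colors.

\begin{theo}[Strong colorings]\label{theo:strong}
Let $G$ have maximum degree at most $\Delta$, and let all parts have size $b\ge3\Delta+1$. If $(G,\cP)$ is Borel and has subexponential growth, then it has a Borel strong coloring. If it has $n$ parts, a strong coloring can be found within the round bounds of Theorem~\ref{theo:distributed}.
\end{theo}

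Our approach comes from the proof of Borel Vizing's theorem for graphs of subexponential growth by Bernshteyn and Dhawan \cite{BD}. They start from Christiansen's theorem \cite{Chr} that a partial edge-coloring can be augmented by a change of logarithmic size. They observe that subexponential growth makes this size bounded, and they schedule the bounded changes using a coloring of a power of the graph. What we need in order to follow this plan is a replacement for Christiansen's theorem.

\begin{theo}[Local augmentation]\label{theo:aug}
Let $(G,\cP)$ be $\eps$-Hall, let $T$ be a partial independent transversal, and let $v\in P\in\cP$. Suppose $R\ge1$ is an integer with
\begin{equation}\label{eq:radius}
|B_{R+1}(P)|\,\le\,(1+\eps)^R.
\end{equation}
Then there is an independent transversal $T'$ of $\dom(T)\cup\{P\}$ that contains $v$ and agrees with $T$ on all parts outside $B_R(P)$.
\end{theo}

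Under the degree hypothesis of Theorem~\ref{theo:definable}, alternating trees of logarithmic depth appear in the algorithm of Graf and Haxell \cite{GH}, which builds on work of Annamalai \cite{Ann}. No such trees are available under a homological hypothesis. Instead, we run the proof of the topological Hall theorem with the allowed vertices depending on the set of parts under consideration. The same device, combined with the scheme of Marks and Unger \cite{MU}, gives the Baire measurable result. We do not know whether Theorem~\ref{theo:definable} has a counterpart for probability measures in the absence of a growth assumption.

In \S\ref{sec:deduction} we derive Theorems~\ref{theo:definable} and~\ref{theo:distributed} and Corollary~\ref{corl:hypergraph} from Theorem~\ref{theo:general}. Theorem~\ref{theo:aug} is proved in \S\ref{sec:aug}. The Borel and distributed results follow in \S\ref{sec:schedule}, and the Baire measurable one in \S\ref{sec:Baire}.

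\section{From Theorem~\ref{theo:general} to Theorems~\ref{theo:definable} and~\ref{theo:distributed}}\label{sec:deduction}

We use two known lower bounds on $\eta$, due to Aharoni and Haxell \cite{AH} and Meshulam \cite{Mes01,Mes03}. We include Meshulam's short argument.

\begin{lemma}\label{lemma:eta}
Let $H$ be a finite graph.
\begin{enumerate}
\item\label{item:degree} If $H$ has maximum degree at most $\Delta$, then $\eta(H)\ge|V(H)|/(2\Delta)$.
\item\label{item:indep} If $M$ is an independent set and every vertex has at most $r\ge1$ neighbors in $M$, then $\eta(H)\ge|M|/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $uw$, let $H'$ be obtained from $H$ by deleting $u$, $w$, and all their neighbors. The complex $\Ind(H-uw)$ is the union of $\Ind(H)$ and the join of the simplex $\{u,w\}$ with $\Ind(H')$. This join is contractible, and it meets $\Ind(H)$ in the suspension of $\Ind(H')$. The Mayer--Vietoris sequence gives
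\begin{equation}\label{eq:MV}
\eta(H)\,\ge\,\min\{\eta(H-uw),\ \eta(H')+1\}.
\end{equation}
Both claims now follow by induction on the number of edges. Claim~\ref{item:degree} is clear if $H$ has no edges. Otherwise apply \eqref{eq:MV} to any edge, noting that $|V(H')|\ge|V(H)|-2\Delta$. Claim~\ref{item:indep} is clear if $M$ is empty or contains an isolated vertex. Otherwise apply \eqref{eq:MV} to an edge $uw$ with $u\in M$. The deleted members of $M$ are all neighbors of $w$, so $H'$ retains at least $|M|-r$ of them.
\end{proof}

Suppose $G$ has maximum degree at most $\Delta$ and all parts have at least $2\Delta+1$ vertices. For finite $W\supseteq V_I$, Lemma~\ref{lemma:eta}\ref{item:degree} gives $\eta(G[W])\ge(2\Delta+1)|I|/(2\Delta)$. Hence
\begin{equation}\label{eq:degreeHall}
(G,\cP)\text{ is $\eps$-Hall with }\eps=1/(2\Delta),
\end{equation}
and the positive parts of Theorems~\ref{theo:definable} and~\ref{theo:distributed} follow from Theorem~\ref{theo:general}.

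In the setting of Corollary~\ref{corl:hypergraph}, a matching in $\bigcup_{i\in I}H_i$ gives an independent set $M$ of the same size in the corresponding parts. A set of at most $r$ points meets at most $r$ edges of the matching. So Lemma~\ref{lemma:eta}\ref{item:indep} applies to every finite induced subgraph containing these parts, which proves the corollary.

It remains to give examples with parts of size $2\Delta$. Like the extremal examples for the reconfiguration of independent transversals in \cite{BKO}, they are disjoint unions of copies of $K_{\Delta,\Delta}$. Let $D$ be a $2$-regular graph. For each vertex $x$ of $D$, form a part consisting of two \emphd{halves} of size $\Delta$, one for each edge at $x$. For each edge of $D$, join its two halves completely. The resulting graph is $\Delta$-regular and has quotient graph $D$. An independent transversal makes each vertex of $D$ select an incident edge, with no edge selected twice.

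Let $D$ be a cycle of length $n$. Then every edge is selected exactly once, so all parts point the same way around the cycle. Suppose an algorithm achieves this in $t<n/4-2$ rounds. Take parts $P$ and $P'$ at distance $\lfloor n/2\rfloor$, cut out the arc $B_{t+1}(P)$, and put it back in reverse. Neither $P$ nor $P'$ can detect the change, so they now point in opposite directions. This contradiction completes the proof of Theorem~\ref{theo:distributed}.

For the definable example, fix an irrational $\alpha$ and consider the reflections $s_0(x)=-x$ and $s_1(x)=\alpha-x$ of $\mathbb R/\mathbb Z$. Let $X$ be the circle with the countably many points that have nontrivial stabilizer in $\langle s_0,s_1\rangle$ removed. Let $D$ join each $x\in X$ to $s_0(x)$ and $s_1(x)$. Suppose some comeager Borel union of components has a Borel independent transversal, and let $A_i$ be the set of points $x$ in it that select the edge to $s_i(x)$. Then
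\[
s_0(A_0)\subseteq A_1,\qquad s_1(A_1)\subseteq A_0,\qquad\text{and so}\qquad A_0+\alpha\subseteq A_0.
\]
If $A_0$ is nonmeager, it is comeager in an interval. The forward translates of that interval cover the circle, so $A_0$ is comeager. Then the disjoint set $A_1\supseteq s_0(A_0)$ is comeager as well, which is impossible. If $A_0$ is meager, then $A_1$ is comeager, and so is $A_0\supseteq s_1(A_1)$, again a contradiction. This completes the proof of Theorem~\ref{theo:definable}.

In the last example, $G[V_I]$ has an isolated vertex for every nonempty finite $I$, so $\eta(G[V_I])=\infty$. Thus Theorem~\ref{theo:general} would be false if Definition~\ref{defn:Hall} only covered the case $W=V_I$.

\section{Proof of Theorem~\ref{theo:aug}}\label{sec:aug}

We first prove a version of the topological Hall theorem in which only some of the parts, those in a ``core,'' may use all their vertices. Each of the other parts is held at one prescribed vertex. The chain argument is the usual one for the homological form of the theorem. The additional freedom is that the core may vary with the set of parts.

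\begin{lemma}\label{lemma:core}
Let $(G,\cP)$ be $\eps$-Hall, let $J\subseteq\cP$ be finite, and fix a vertex $s(Q)\in Q$ for each $Q\in J$. Suppose each $I\subseteq J$ is assigned a subset $I^\circ\subseteq I$, so that $I_1\subseteq I_2$ implies $I_1^\circ\subseteq I_2^\circ$. Set
\[
L(I)\,=\,V_{I^\circ}\cup\{s(Q):Q\in I\setminus I^\circ\}.
\]
Assume that every nonempty $I\subseteq J$ satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:cone} $G[L(I)]$ has an isolated vertex;
\item\label{item:big} $|I|-1<(1+\eps)|I^\circ|$.
\end{enumerate}
Then $J$ has an independent transversal that contains $s(Q)$ for all $Q\in J\setminus J^\circ$.
\end{lemma}

\begin{proof}
Write $K_I=\Ind(G[L(I)])$. If $I_1\subseteq I_2$, then $L(I_1)\subseteq L(I_2)$, so $K_{I_1}$ is a subcomplex of $K_{I_2}$. Moreover, $\eta(G[L(I)])\ge|I|$ for all nonempty $I$. In case~\ref{item:cone} this holds because $K_I$ is a cone. In case~\ref{item:big}, the $\eps$-Hall condition gives $\eta(G[L(I)])\ge(1+\eps)|I^\circ|>|I|-1$, and $\eta$ is an integer or infinite.

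We construct $(|I|-1)$-dimensional chains $c_I$ in the augmented chain complex of $K_I$ over $\F_2$. Let $c_\varnothing$ be the empty simplex, and for nonempty $I$ require
\begin{equation}\label{eq:chain}
\partial c_I\,=\,\sum_{Q\in I}c_{I\setminus\{Q\}}.
\end{equation}
Suppose the chains have been defined for all proper subsets of $I$. The right side of \eqref{eq:chain} is a chain in $K_I$. It is a cycle, because each $c_{I\setminus\{Q,Q'\}}$ occurs twice in its boundary. Since $\widetilde H_{|I|-2}(K_I;\F_2)=0$, a suitable $c_I$ exists.

Let $p(I)$ be the number, modulo $2$, of simplices of $c_I$ that are transversals of $I$. Fix $Q\in I$. A simplex of $c_I$ consists of $|I|$ vertices of $V_I$. If it is a transversal of $I$, exactly one of its facets is a transversal of $I\setminus\{Q\}$. Otherwise, zero or two of its facets are. Hence $p(I)$ is the parity of the number of transversals of $I\setminus\{Q\}$ in $\partial c_I$. For $Q'\ne Q$, the chain $c_{I\setminus\{Q'\}}$ uses no vertex of $Q'$ and so contains no such transversal. Therefore \eqref{eq:chain} gives $p(I)=p(I\setminus\{Q\})$, and by induction $p(J)=p(\varnothing)=1$.

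It follows that $L(J)$ contains an independent transversal of $J$. For $Q\in J\setminus J^\circ$, the only vertex of $Q$ in $L(J)$ is $s(Q)$, so we are done.
\end{proof}

We can now prove Theorem~\ref{theo:aug}. Abbreviate $B_k=B_k(P)$ and set
\[
J\,=\,(\dom(T)\cap B_{R+1})\cup\{P\}.
\]
Let $s(P)=v$, and for $Q\in J\setminus\{P\}$ let $s(Q)$ be the vertex of $T$ in $Q$. For $I\subseteq J$ and $k\ge1$, write $I[k]=(I\cap B_k)\setminus\{P\}$.

We cut $I$ off at the first radius where it falls behind an exponential. If $I[1]=\varnothing$, put $I^\circ=\varnothing$. Otherwise put
\[
k(I)\,=\,\min\bigl\{k\ge1:\ |I[k+1]|<(1+\eps)^k\bigr\}\qquad\text{and}\qquad I^\circ\,=\,I[k(I)].
\]
By \eqref{eq:radius}, $|I[R+1]|\le|B_{R+1}|-1<(1+\eps)^R$, so $k(I)$ is defined and at most $R$. Also,
\begin{equation}\label{eq:corelarge}
|I^\circ|\,\ge\,(1+\eps)^{k(I)-1}.
\end{equation}
This holds by the minimality of $k(I)$ if $k(I)>1$, and because $I[1]\ne\varnothing$ if $k(I)=1$. The thresholds $(1+\eps)^k$ do not depend on $I$, so enlarging $I$ cannot decrease $k(I)$. Hence $I\mapsto I^\circ$ is monotone.

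Let $I\subseteq J$ be nonempty. We check the hypothesis of Lemma~\ref{lemma:core} in three cases.

Suppose first that $I[1]=\varnothing$. Then $L(I)$ consists of vertices of $T$ in parts not adjacent to $P$, and possibly $v$. This set is independent, so \ref{item:cone} holds.

In the remaining cases $I[1]\ne\varnothing$, and we write $k=k(I)$. Suppose $I$ contains a part $Q\notin B_{k+1}$. Every neighbor of $s(Q)$ lies in a part outside $B_k$. In such parts, $L(I)$ contains only vertices of $T$. Since $T$ is independent, $s(Q)$ is isolated in $G[L(I)]$, and \ref{item:cone} holds.

Finally, suppose $I\subseteq B_{k+1}$. Then \ref{item:big} holds, since by \eqref{eq:corelarge},
\[
|I|-1\,\le\,|I[k+1]|\,<\,(1+\eps)^k\,\le\,(1+\eps)|I^\circ|.
\]

As $J^\circ\subseteq B_R\setminus\{P\}$, Lemma~\ref{lemma:core} yields an independent transversal $T_1$ of $J$ that contains $v$ and agrees with $T$ on $J\setminus B_R$. Let $T'$ consist of $T_1$ and the vertices of $T$ in parts outside $B_{R+1}$. The vertices of $T_1\setminus T$ lie in parts of $B_R$, so they have no neighbors in parts outside $B_{R+1}$. Thus $T'$ is independent, and Theorem~\ref{theo:aug} is proved.

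\section{Proofs of Theorems~\ref{theo:general}\ref{item:Borel}--\ref{item:polylog} and~\ref{theo:strong}}\label{sec:schedule}

We first choose one radius $R\ge1$ for which \eqref{eq:radius} holds at every part. If the growth is bounded by a subexponential function $f$, take $R$ with $f(R+1)\le(1+\eps)^R$. This radius depends only on $f$ and $\eps$. For an arbitrary partitioned graph with $n\ge2$ parts, take $R=\lceil\log n/\log(1+\eps)\rceil=O(\eps^{-1}\log n)$.

To \emphd{repair} a partial independent transversal at $P$ is to change it within $B_R(P)$ so that its domain gains $P$ and loses no part. By Theorem~\ref{theo:aug}, a repair is always possible. One can be found by exhaustive search from the data in $B_{R+1}(P)$.

Let $D^\ast$ be the graph on $\cP$ in which distinct parts are adjacent if their distance in $D$ is at most $2R+1$. If $P$ and $P'$ are distinct and not adjacent in $D^\ast$, then $B_R(P)$ is disjoint from $B_{R+1}(P')$, and vice versa. So repairs at all parts of a $D^\ast$-independent set can be made simultaneously.

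\begin{proof}[Proof of Theorem~\ref{theo:general}\ref{item:Borel}]
The graph $D^\ast$ is Borel and has maximum degree less than $q=f(2R+1)$. By \cite{KST}, it has a Borel proper $q$-coloring. Start with the empty set and go through the $q$ color classes, repairing at all parts of the current class. Each part has finitely many possible repairs, and we take the lexicographically first one with respect to a fixed Borel linear order of $V(G)$. Every stage produces a Borel partial independent transversal, and after the last stage its domain is $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}\ref{item:logstar}]
Goldberg, Plotkin, and Shannon \cite{GPS} showed that an $n$-vertex graph of maximum degree $d$ can be properly $(d+1)$-colored in $O(d^2+\log^\ast n)$ deterministic rounds. A round on $D^\ast$ costs $2R+1$ rounds on $D$. So we can compute a proper $q$-coloring of $D^\ast$, where $q=f(2R+1)$, in $O(Rq^2+R\log^\ast n)$ rounds. The $q$ stages of repairs then take $O(R)$ rounds each. The total is $O_{f,\eps}(\log^\ast n)$.
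\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}\ref{item:polylog}]
We use the network decomposition theorem of Ghaffari and Grunau \cite{GG}, which improves that of Rozho\v n and Ghaffari \cite{RG}. It states that, in $\widetilde O(\log^2 n)$ deterministic rounds, the vertices of an $n$-vertex graph can be split into $O(\log n)$ classes so that each component induced by a class has diameter $O(\log n)$.

Apply it to $D^\ast$, at a cost of $\widetilde O(R\log^2 n)$ rounds on $D$, and process the classes in turn. Each component of the current class gathers the data within distance $R+1$ of itself, computes repairs at its parts one after another, and sends back the result. Different components of the class are at distance more than $2R+1$ in $D$, so they do not interfere. Each class takes $O(R\log n)$ rounds, and the total is $\widetilde O(R\log^2 n)=\widetilde O(\eps^{-1}\log^3 n)$.
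\end{proof}

For strong colorings we localize a color-swapping argument of Aharoni, Berger, and Ziv \cite{ABZ}.

\begin{proof}[Proof of Theorem~\ref{theo:strong}]
Choose $R$ as above for $\eps=1/(2\Delta)$. A \emphd{partial strong coloring} is a proper partial $b$-coloring $\varphi$ that is injective on each part. Let $v\in P$ be uncolored. We show that $\varphi$ can be changed within $B_R(P)$ so that $P$ gains a colored vertex and every other part keeps its number of colored vertices.

Pick a color $\gamma$ that is not used in $P$, and let $T=\varphi^{-1}(\gamma)$. For $Q\in\dom(T)$, let $t_Q$ be the vertex of $T$ in $Q$. Delete from $Q$ each vertex whose color appears on a neighbor of $t_Q$. This removes at most $\Delta$ vertices from $Q$, and it does not remove $t_Q$. Leave the other parts intact. The resulting partitioned graph is $\eps$-Hall by \eqref{eq:degreeHall}, and its quotient graph is a subgraph of $D$. By Theorem~\ref{theo:aug}, it has an independent transversal $T'\ni v$ of $\dom(T)\cup\{P\}$ that agrees with $T$ outside $B_R(P)$.

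Give $v$ the color $\gamma$. In each $Q\in\dom(T)$, exchange the colors of $t_Q$ and the vertex $t'_Q$ of $T'$ in $Q$. If $t'_Q$ was uncolored, then $t_Q$ becomes uncolored. The class of $\gamma$ is now $T'$, which is independent. Any other class gains only vertices $t_Q$. These are pairwise nonadjacent, and by our deletions none of them had a neighbor in that class. So the new coloring is a partial strong coloring, as required.

After at most $b$ such changes, all within $B_R(P)$, the part $P$ is fully colored, and later changes keep it so. Whether a change within $B_R(P)$ is valid can be checked from the data in $B_{R+1}(P)$. Hence the three proofs above apply with this operation in place of a repair.
\end{proof}

\section{Proof of Theorem~\ref{theo:general}\ref{item:Baire}}\label{sec:Baire}

Throughout this section, $(G,\cP)$ is $\eps$-Hall. A partial independent transversal is \emphd{extendable} if it is contained in an independent transversal, not necessarily a definable one. The next lemma lets us fill any set of holes while keeping a set of parts fixed, provided the fixed parts are sparse as seen from the holes.

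\begin{lemma}\label{lemma:glue}
Let $S$ be a partial independent transversal, let $Z=\cP\setminus\dom(S)$, and let $F\subseteq\dom(S)$. Suppose that
\begin{equation}\label{eq:sparse}
|I|\,\le\,(1+\eps)\,|I\setminus F|
\end{equation}
for every finite set $I\subseteq\cP$ that is connected in $D$ and meets $Z$. Then $S\cap V_F$ is extendable.
\end{lemma}

\begin{proof}
By compactness, it suffices to find, for each finite $J\subseteq\cP$, an independent transversal of $J$ that agrees with $S$ on $J\cap F$. Let $s(Q)$ be the vertex of $S$ in $Q$ if $Q\in J\setminus Z$, and any vertex of $Q$ if $Q\in J\cap Z$. For $I\subseteq J$, let $I^\circ$ be the set of parts in $I\setminus F$ whose component in $D[I]$ meets $Z$. This assignment is monotone.

Let $I$ be nonempty. If some component of $D[I]$ misses $Z$, then $L(I)$ contains only vertices of $S$ in the parts of that component, and these vertices are isolated in $G[L(I)]$. Otherwise $I^\circ=I\setminus F$, and summing \eqref{eq:sparse} over the components gives $|I|\le(1+\eps)|I^\circ|$. So Lemma~\ref{lemma:core} applies. Since $J^\circ\cap F=\varnothing$, it gives the required transversal.
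\end{proof}

Now assume that $(G,\cP)$ is Borel, and fix a compatible Polish topology on $\cP$. Choose a positive integer $c$ so large that the numbers $\rho_k=c\cdot5^k$ satisfy
\begin{equation}\label{eq:rho}
\sum_{k\ge0}\frac1{\rho_k}\,\le\,\frac{\eps}{1+\eps}.
\end{equation}
Marks and Unger \cite[Lemma 3.1]{MU} proved that, for any locally finite Borel graph on a Polish space and any sequence of integers $(r_k)$, there are Borel sets $A_k$ whose union is a comeager union of components and such that distinct points of $A_k$ are at distance more than $r_k$. Fix such sets $A_k\subseteq\cP$ for the graph $D$ and $r_k=8\rho_k$.

We construct extendable Borel partial independent transversals $S_0\subseteq S_1\subseteq\cdots$ with $\dom(S_n)=\bigcup_{k<n}A_k$. Their union is then a Borel independent transversal of $\bigcup_kA_k$, as desired. The set $S_0=\varnothing$ is extendable by Lemma~\ref{lemma:glue} with $S=F=\varnothing$.

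Suppose $S_n$ has been constructed. For $P\in A_n$, let $v_P$ be the first vertex of $P$, in a fixed Borel linear order, for which $S_n\cup\{v_P\}$ is an extendable partial independent transversal. Such a vertex exists because $S_n$ is extendable. By compactness, a vertex $v\in P$ has this property if and only if every ball around $P$ has an independent transversal that contains $v$ and all the vertices of $S_n$ in that ball. This is a Borel condition, so
\[
S_{n+1}\,=\,S_n\cup\{v_P:P\in A_n\}
\]
is Borel. It remains to show that $S_{n+1}$ is contained in an independent transversal. No definability is needed for this step.

Choose independent transversals $T\supseteq S_n$ and $T_P\supseteq S_n\cup\{v_P\}$ for $P\in A_n$. We shall use $T_P$ in a region $U_P$ around $P$, and $T$ outside these regions. To make the boundary of $U_P$ avoid the earlier sets $A_k$, start with $U_P^n=B_{2\rho_n}(P)$. For $k=n-1,\dots,0$, let $U_P^k$ be the union of $U_P^{k+1}$ and all balls $B_{2\rho_k}(Q)$, $Q\in A_k$, that meet $U_P^{k+1}$. Put $U_P=U_P^0$. Let $Z_P$ be the set of parts in $U_P$ with a neighbor outside $U_P$, and let $Z=\bigcup_{P\in A_n}Z_P$.

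Step $j$ adds only parts within distance $4\rho_j$ of the current set, and $\sum_{j<k}4\rho_j<\rho_k$. Therefore
\begin{equation}\label{eq:spread}
\text{every part of $U_P$ is at distance less than $\rho_k$ from $U_P^k$,}\qquad 0\le k\le n.
\end{equation}
In particular, $U_P\subseteq B_{3\rho_n}(P)$, so the sets $U_P$ are pairwise disjoint and nonadjacent. We claim that
\begin{equation}\label{eq:far}
\text{every $Q\in A_k$ with $k\le n$ is at distance at least $\rho_k$ from $Z$.}
\end{equation}
Indeed, fix $P\in A_n$. The balls $B_{2\rho_k}(Q)$ for $Q\in A_k$ are pairwise disjoint, so each of them is either contained in $U_P^k$ or disjoint from it. In the first case, $Q$ is at distance at least $2\rho_k$ from $Z_P$. In the second case, \eqref{eq:spread} shows that $Q$ is at distance more than $\rho_k$ from $U_P$. This proves \eqref{eq:far}.

Let $S$ agree with $T_P$ on $U_P\setminus Z_P$ for each $P\in A_n$, and with $T$ on the parts outside $\bigcup_PU_P$. No edge of $D$ joins two of these regions, so $S$ is an independent transversal of $\cP\setminus Z$. Put $F=\bigcup_{k\le n}A_k$. By \eqref{eq:far}, $F\cap Z=\varnothing$. Since $T$ and all the $T_P$ contain $S_n$, and $P\in U_P$ for each $P\in A_n$, we have $S\cap V_F=S_{n+1}$.

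Finally, we verify \eqref{eq:sparse}. Let $I$ be a finite connected set of parts that meets $Z$, and let $k\le n$. Each $Q\in I\cap A_k$ is joined to $Z$ by a path in $I$. By \eqref{eq:far}, this path has at least $\rho_k$ parts in $B_{\rho_k}(Q)$. These balls are disjoint for distinct $Q\in A_k$, so $|I\cap A_k|\le|I|/\rho_k$. Summing over $k$ and using \eqref{eq:rho} gives
\[
|I\cap F|\,\le\,\frac{\eps}{1+\eps}\,|I|,
\]
which is equivalent to \eqref{eq:sparse}. By Lemma~\ref{lemma:glue}, $S_{n+1}$ is extendable. This completes the construction and the proof of Theorem~\ref{theo:general}.

\end{document}
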